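\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cb}{\overline{C}_7}
\newcommand{\ms}[1]{\lVert #1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Locally bipartite graphs with minimum degree above $7n/13$\\ are four-colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Illingworth proved that an $n$-vertex graph whose neighbourhoods are all bipartite is 4-colourable once its minimum degree exceeds $6/11\cdot n$. We lower this bound to $7/13\cdot n$.

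The proof rests on a dichotomy. Above $7/13\cdot n$, such a graph either has an orientation in which every triangle is directed, or has an independent set meeting every triangle. The constant $7/13$ is tight for this statement. We treat graphs of the first kind on the whole range above $n/2$: their circular chromatic number is $4-1/\ell$ for some integer $\ell$, and we find the exact minimum degree threshold for each $\ell$.
\end{abstract}

\section{Introduction}

Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES} showed that a triangle-free graph $G$ with $\delta(G)>2/5\cdot|G|$ is bipartite. Following Erd\H{o}s and Simonovits~\cite{ES}, one may ask the same question for any family $\mathcal F$ and any number of colours. The numbers
\[
\delta_\chi(\mathcal F,k)=\inf\{d : \text{every $G\in\mathcal F$ with $\delta(G)\ge d|G|$ is $k$-colourable}\}
\]
make up the \emph{chromatic profile} of $\mathcal F$. For triangle-free graphs the value is $10/29$ when $k=3$ (Jin~\cite{Jin}) and $1/3$ when $k\ge4$ (Brandt and Thomass\'e~\cite{BT}).

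A graph is \emph{locally bipartite} if each neighbourhood induces a bipartite graph, and $\mathcal F_{1,2}$ denotes the family of these graphs. \L uczak and Thomass\'e~\cite{LT} and Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM} showed that $\delta_\chi(\mathcal F_{1,2},k)$ tends to $1/2$ as $k$ grows. For small $k$ the main results are due to Illingworth. The graphs named in this introduction are defined in \S\ref{sec:graphs}.

\begin{theorem}[Illingworth~\cite{Ill1}]
Let $G$ be locally bipartite. If $\delta(G)>4/7\cdot|G|$, then $G$ is 3-colourable. If $\delta(G)>5/9\cdot|G|$, then $G$ has a homomorphism to $\Cb$. If $\delta(G)>6/11\cdot|G|$, then $G$ is 4-colourable.
\end{theorem}

The first two constants are tight, and Hu, Hong, Ma, Liu and Zhang~\cite{HHMLZ} recently proved versions of those two statements for graphs avoiding a single odd wheel. In~\cite{Ill2} Illingworth found subgraphs that a non-3-colourable graph must contain when the minimum degree lies somewhat below $6/11\cdot|G|$, but obtained no colouring there. As far as we know, the bound $6/11$ has not been improved.

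Call an orientation of a graph \emph{cyclic} if every triangle becomes a directed cycle. Call a set of vertices a \emph{transversal} if it is independent and meets every triangle. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a locally bipartite graph with $\delta(G)>7/13\cdot|G|$.
\begin{itemize}
\item $G$ is 4-colourable.
\item Either $G$ has a homomorphism to $\Delta_3$, or $G$ has a transversal $I$ with $G-I$ 3-colourable.
\item If $G$ contains $\Cb$, then $G$ has a homomorphism to $\Delta_3$.
\end{itemize}
In the last two statements, $7/13$ cannot be replaced by a smaller constant.
\end{theorem}

Thus $\delta_\chi(\mathcal F_{1,2},4)\le7/13$. A graph with a cyclic orientation is locally bipartite, since in- and out-neighbourhoods are independent. For these graphs we can go all the way down to $1/2$. Here $\chi_c$ is the circular chromatic number.

\begin{theorem}\label{thm:cyclic}
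Let $G$ have a cyclic orientation and satisfy $\delta(G)>1/2\cdot|G|$. Then there is a positive integer $\ell$ with
\[
\chi_c(G)=4-\frac1\ell\qquad\text{and}\qquad \delta(G)\le\frac{2\ell}{4\ell-1}\cdot|G|.
\]
In particular, $G$ has a homomorphism to $\Delta_\ell$ and is 4-colourable. For each $\ell$, the graph $\Delta_\ell$ attains equality.
\end{theorem}

\subsection{The graphs}\label{sec:graphs}

We use the names from~\cite{Ill1}.
\begin{itemize}
\item $\Cb$ has vertices $a_i$ $(i\in\mathbb Z_7)$, with $a_i$ adjacent to $a_{i\pm1}$ and $a_{i\pm2}$. It has no transversal: there are seven triangles, each vertex lies in three, and no three vertices are independent.
\item $H_2$ is $\Cb$ with the edge $a_1a_6$ removed.
\item $H_2^+$ is $H_2$ together with a vertex $u$ joined to $a_0,a_2,a_5$. It has no cyclic orientation. Indeed, if $a_0\to a_1$, then the triangles $a_0a_1a_2,\ a_1a_2a_3,\dots,\ a_5a_6a_0$ force $a_2\to a_0\to a_5$, and neither direction of $ua_0$ is possible. The case $a_1\to a_0$ follows by reversal.
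\item For $p\ge2q$, the circular clique $K_{p/q}$ has vertex set $\mathbb Z_p$, with $i$ adjacent to $i+q,\dots,i+p-q$. We put $\Delta_\ell=K_{(4\ell-1)/\ell}$, so $\Delta_1=K_3$ and $\Delta_2\cong\Cb$. This graph is $2\ell$-regular and 4-colourable. Directing $i$ towards $i+\ell,\dots,i+2\ell-1$ gives a cyclic orientation, and a graph with a homomorphism to $\Delta_\ell$ inherits one.
\end{itemize}

The tightness in Theorem~\ref{thm:main} comes from the following example. To $H_2$ add a vertex $b$ joined to $a_1,a_2,a_5,a_6$, a vertex $u$ joined to $b,a_2,a_5$, and a vertex $k$ joined to $a_0,a_1,a_4,a_5$. Every neighbourhood induces a forest except that of $a_5$, whose only cycle is $a_4a_6a_0k$. So the graph is locally bipartite. Replace its vertices by independent sets of the following sizes, and its edges by complete bipartite graphs.
\begin{center}
\begin{tabular}{ccccccccccc}
\toprule
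vertex & $a_0$&$a_1$&$a_2$&$a_3$&$a_4$&$a_5$&$a_6$&$b$&$u$&$k$\\
\midrule
size & $2t$&$t$&$2t$&$t$&$t$&$3t$&$t$&$2t$&$1$&$1$\\
\bottomrule
\end{tabular}
\end{center}
The result is locally bipartite, has $13t+2$ vertices, and has minimum degree at least $7t$. It contains $\Cb$ (with $k$ in place of $a_6$) and $H_2^+$ (with $b$ in place of $a_0$). Hence it has neither a transversal nor a homomorphism to any $\Delta_\ell$.

\subsection{Comparison with triangle-free graphs and open questions}

Chen, Jin and Koh~\cite{CJK} proved that a 3-colourable triangle-free graph with minimum degree above $1/3\cdot|G|$ maps to an Andr\'asfai graph. Illingworth~\cite{Ill1} proposed the $\Delta_\ell$ as locally bipartite analogues of the Andr\'asfai graphs, and noted that they do not account for all examples. Theorem~\ref{thm:cyclic} identifies what they do account for: above $1/2\cdot|G|$, a graph maps to some $\Delta_\ell$ exactly when it has a cyclic orientation. Related questions for digraphs with large minimum \emph{out}-degree are studied in~\cite{KMS,Xue}.

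We do not determine $\delta_\chi(\mathcal F_{1,2},4)$, and we do not claim that it equals $7/13$. The example above is 4-colourable, so it shows only that our dichotomy ends at $7/13$. A smaller bound will require colouring graphs that have neither a cyclic orientation nor a transversal.

\subsection{Notation}

We write $n=|G|$ and $V=V(G)$. The common neighbourhood of $x,y,\dots$ is $\Gamma(x,y,\dots)$, and $G_x=G[\Gamma(x)]$. The set of vertices adjacent to neither $x$ nor $y$ is $R(x,y)$. Inclusion--exclusion gives
\begin{equation}\label{eq:pair}
|\Gamma(x,y)|\ge 2\delta(G)-n+|R(x,y)|.
\end{equation}
So if $\delta(G)>n/2$, every edge lies in a triangle. A \emph{circuit} is a closed walk. In a locally bipartite graph no $G_x$ has an odd circuit, and the common neighbourhood of an edge is independent.

For a list $X$ of vertices, with repetitions allowed, let $d_X(w)$ be the number of entries adjacent to $w$. By \emph{counting from $X$} we mean applying $\sum_w d_X(w)\ge|X|\,\delta(G)$. This is the basic tool of~\cite{Ill1}, and it is ours too.

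The \emph{mass} of $S\subset V$ is $\ms S=13|S|/n$. When $\delta(G)>7/13\cdot n$, the whole graph has mass $13$, each neighbourhood has mass greater than $7$, and
\begin{equation}\label{eq:mass}
\ms{\Gamma(x,y)}>1+\ms{R(x,y)}.
\end{equation}

A \emph{copy} of $F$ in $G$ is a homomorphism from $F$ to $G$, not necessarily injective. We give the images the same names as the vertices of $F$.

\section{Orientations and transversals}

We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:cyclic} and the next two results. The first is proved in this section, and the two colouring theorems are proved in \S\ref{sec:colour}.

\begin{theorem}\label{thm:dich}
Let $G$ be locally bipartite with $\delta(G)>7/13\cdot n$. Then $G$ has a cyclic orientation or a transversal. If $G$ contains a copy of $\Cb$, then it has a cyclic orientation.
\end{theorem}

\begin{theorem}\label{thm:trans}
Let $G$ be locally bipartite with $\delta(G)>7/13\cdot n$, and let $I$ be a transversal of $G$. Then $G-I$ is 3-colourable.
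\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:dich}. If $G$ has a cyclic orientation, then the integer $\ell$ from Theorem~\ref{thm:cyclic} satisfies $2\ell/(4\ell-1)>7/13$, so $\ell\le3$. Hence $\chi_c(G)\le11/3$ and $G$ maps to $\Delta_3$. Otherwise Theorem~\ref{thm:trans} applies. In both cases $G$ is 4-colourable. Tightness was shown in \S\ref{sec:graphs}.
\end{proof}

Our starting point is a result from Illingworth's second paper.

\begin{theorem}[{\cite[Theorem 3.1(e)]{Ill2}}]\label{thm:H2}
A locally bipartite graph $G$ with $\delta(G)>7/13\cdot|G|$ is 3-colourable or contains $H_2$.
\end{theorem}

For the rest of this section, $G$ is locally bipartite and $\delta(G)>7/13\cdot n$. Each closed neighbourhood is 3-colourable, and we will try to match these colourings up to a small group of colour permutations. Comparing local colourings along triangles is a classical device for triangulations; see Fisk~\cite{Fisk}.

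Let $\Lambda$ be one of two groups of permutations of $\{0,1,2\}$: the group $\Lambda_3$ generated by $c\mapsto c+1\pmod 3$, or the group $\Lambda_2$ generated by the transposition $(0\ 1)$. Two proper 3-colourings of an edge or a triangle \emph{agree} if they differ by an element of $\Lambda$. Colourings of a triangle agree as soon as they agree on one of its edges.

\begin{definition}
A \emph{chart} at $w$ is a proper 3-colouring of $G[\Gamma(w)\cup\{w\}]$. Charts at adjacent vertices $w,w'$ \emph{agree} if they agree on the edge $ww'$, and hence on every triangle containing it.
\end{definition}

When $\Lambda=\Lambda_3$, a chart at $w$ directs each edge at $w$ from colour $c$ to colour $c+1$, and agreement means that the directions coincide.

\subsection{From most vertices to all vertices}

We show that it is enough to match charts on $11/13$ of the vertices.

\begin{lemma}\label{lem:counts}
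\begin{enumerate}
\item[(a)] Let $y,z$ be common neighbours of an edge $xx'$, possibly equal. The vertices adjacent to $y$, to $z$ and to one of $x,x'$ have mass greater than $2$.
\item[(b)] Let $e,f$ be edges in different components of $G_x$. The vertices adjacent to all four ends of $e$ and $f$ have mass greater than $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), count from $X=(x,x',y,z)$. As $G$ is $K_4$-free, $d_X\le3$, with equality only on the set described. Its mass therefore exceeds $28-2\cdot13$.

For (b), let $X$ consist of the four ends and two copies of $x$. A neighbour of $x$ is adjacent to at most one of the ends. So $d_X\le3$ outside the set described, and $d_X=4$ on it. Its mass exceeds $42-3\cdot13$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $K\subset V$ satisfy $\ms{V\setminus K}\le2$. Suppose each $w\in K$ has a chart $c_w$, and the charts at adjacent vertices of $K$ agree. If $\Lambda=\Lambda_3$, then $G$ has a cyclic orientation. If $\Lambda=\Lambda_2$, then $G$ has a transversal.
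\end{lemma}

\begin{proof}
Lemma~\ref{lem:counts}(a) gives the following.
\begin{quote}
$(*)$ If $y,z$ are common neighbours of an edge, then some $k\in K$ is adjacent to $y$, to $z$ and to an end $x$ of that edge. Moreover $c_k(y)=c_k(z)$, since both vertices are adjacent to $k$ and $x$.
\end{quote}
A \emph{label} of an edge or triangle is an agreement class of its colourings. A label of an edge determines a label of each triangle containing it, and conversely.

First let $w,w'\in K$ be common neighbours of an edge $xx'$, and take $k$ from $(*)$, adjacent to $w,w'$ and (say) $x$. After applying elements of $\Lambda$, we may assume that $c_w=c_k$ on $kxw$ and $c_{w'}=c_k$ on $kxw'$. Then $c_w(x)=c_{w'}(x)$ and $c_w(w)=c_{w'}(w')$, so $c_w(x')=c_{w'}(x')$. Thus each edge with a common neighbour in $K$ receives a well-defined label. Call such an edge \emph{labelled}.

Next consider a triangle $xyz$. Applying $(*)$ to the edge $xy$ and the pair $z,z$ shows that the triangle has a labelled edge. Suppose $xy$ is labelled by $w\in K$. Apply $(*)$ to $xy$ and the pair $w,z$, obtaining $k$ adjacent to $w,z$ and (say) $x$. We may assume $c_w=c_k$ on $kxw$. The edge $xz$ is labelled by $k$. The colourings of $xyz$ induced by $c_w$ on $xy$ and by $c_k$ on $xz$ coincide, because both give $x$ the colour $c_w(x)$ and $z$ the colour $c_w(w)=c_k(z)$. So each labelled edge of the triangle induces the same label as some other labelled edge. There are only three edges, so they all induce the same label, which we assign to the triangle.

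Finally, let $xx'y$ and $xx'z$ be triangles, and take $k$ from $(*)$, adjacent to $y,z$ and (say) $x$. Both triangles get their labels from $c_k$, and $c_k(y)=c_k(z)$. Hence they induce the same label on $xx'$.

If $\Lambda=\Lambda_3$, we have now given each edge a direction in such a way that every triangle is directed.

If $\Lambda=\Lambda_2$, each triangle has a well-defined vertex of colour $2$, which we \emph{mark} in that triangle. For an edge $e$ of $G_x$, whether $x$ is marked in the triangle $x+e$ depends only on the component of $G_x$ containing $e$, by the previous step. If $e$ and $f$ lie in different components, Lemma~\ref{lem:counts}(b) gives $k\in K$ adjacent to all four ends. Then $x$ is marked in $x+e$ exactly when $c_k(k)=2$, and the same holds for $x+f$. So each vertex is marked in all of its triangles or in none. The marked vertices meet each triangle exactly once. They are independent because every edge lies in a triangle.
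\end{proof}

We will find $K$ using a copy of $F=\Cb$ or $F=H_2$. Suppose we have charts $\varphi_i$ at the vertices $a_i$ that agree along the edges of $F$. The \emph{type} of $w\in V$ is the set of indices $i$ such that $w$ is adjacent to $a_i$. We write types as strings, such as $0134$, and call a type \emph{connected} if it induces a connected subgraph of $F$. A chart at $w$ is \emph{good} if it agrees with $\varphi_i$ for every $i$ in the type of $w$.

\begin{lemma}\label{lem:good}
Every vertex of connected type has a good chart. If two adjacent vertices have intersecting types, then any good charts at them agree.
\end{lemma}

\begin{proof}
Permute the colours of a chart at $w$ so that it agrees with one $\varphi_i$. Agreement passes from $i$ to $j$ whenever $a_ia_j$ is an edge of $F$ within the type, through the triangle $wa_ia_j$. For the second statement, if $i$ lies in the types of both $w$ and $w'$, then both charts agree with $\varphi_i$ on the triangle $ww'a_i$.
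\end{proof}

\subsection{Graphs containing $\Cb$}

\begin{lemma}\label{lem:C7}
If $G$ contains a copy of $\Cb$, then $G$ has a cyclic orientation.
\end{lemma}

\begin{proof}
Take $\Lambda=\Lambda_3$. The directions $a_i\to a_{i+1}$ and $a_i\to a_{i-2}$ form a cyclic orientation of $\Cb$. The neighbours of $a_i$ in $\Cb$ form the path $a_{i-2}a_{i-1}a_{i+1}a_{i+2}$, so some chart $\varphi_i$ at $a_i$ induces these directions.

No type contains $\{i-1,i,i+1\}$, as $G$ is $K_4$-free. No type contains $\{i-2,i,i+2\}$, as this would give a 5-circuit in $G_{a_i}$. So a type with at least three elements is one of the following:
\begin{itemize}
\item a set $B_i=\{i\pm1,i\pm2\}$, which is connected;
\item a connected triple, which meets every $B_i$;
\item the complement $\{i,i+3,i+4\}$ of some $B_i$.
\end{itemize}
Let $D$ be the set of vertices whose type has four elements. Let $m_3$ and $m_2$ be the masses of the vertices whose type has three and at most two elements, respectively. Counting from $(a_0,\dots,a_6)$ gives $49<52-m_3-2m_2$, that is,
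\[
m_3+2m_2<3.
\]
Give each vertex of connected type a good chart, using $\varphi_i$ at $a_i$. Give each vertex $z$ of type $\{i,i+3,i+4\}$ a chart that agrees with $\varphi_{i+3}$ and $\varphi_{i+4}$. A \emph{conflict} consists of such a vertex $z$ and a neighbour $w$ of type $B_i$ whose charts disagree.

Suppose there is no conflict. Since $a_i$ has type $B_i$, all the charts just chosen are good. Some index lies in the types of at least $3/7$ of the vertices counted by $m_3$. Let $K$ consist of $D$ and these vertices. Adjacent vertices of $K$ have agreeing charts: use Lemma~\ref{lem:good} if their types meet, and the absence of conflicts if not. Also $\ms{V\setminus K}\le\frac47m_3+m_2<2$.

Suppose instead that $z,w$ is a conflict, with $i=0$ say. We may negate all indices and reverse all directions, so assume that each of the two charts directs $zw$ away from its own centre. Every $k\in\Gamma(z,w)$ is then an in-neighbour of $z$ in the chart at $z$, and of $w$ in the chart at $w$. But $a_4$ is an in-neighbour of $z$, and $a_2,a_6$ are in-neighbours of $w$. So the type of $k$ lies in $\{0,1,3,5\}$. If it has at least three elements, it is one of the connected triples $013$ and $015$. Let $K$ consist of $D$ and all vertices of these two types. Any two types occurring in $K$ meet, so Lemma~\ref{lem:good} applies. Since $\ms{\Gamma(z,w)}>1$, we have $\ms{K\setminus D}>1-m_2$, and so $\ms{V\setminus K}<m_3+2m_2-1<2$.

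In either case Lemma~\ref{lem:extend} completes the proof.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:dich}}

A 3-colourable graph has a cyclic orientation. By Theorem~\ref{thm:H2} and Lemma~\ref{lem:C7}, we may therefore assume that $G$ contains a copy $(a_0,\dots,a_6)$ of $H_2$ and no copy of $\Cb$. The weightings of $H_2$ used below come from~\cite{Ill1}.

No type contains a triangle of $H_2$ or the 5-cycle $01346$. No type contains $024$, $135$, $246$ or $035$, since these give a 5-circuit in the neighbourhood of $a_2$, $a_3$, $a_4$ or $a_5$, respectively. No type contains $0236$ or $0145$, since such a vertex could replace $a_1$ or $a_6$ to give a copy of $\Cb$. It follows that every type with at least four elements is one of
\begin{equation}\label{eq:types}
0134,\quad 0346,\quad 1245,\quad 2356,\quad 1256,\quad 1346,\quad 0136,\quad 0146.
\end{equation}
All of these are connected except $1256$.

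For $1\le i\le6$, the neighbours of $a_i$ in $H_2$ form a path. So there is a chart $\varphi_i$ at $a_i$ that gives $a_i$ and each of these neighbours its index modulo $3$ as its colour, where $a_0$ is read as $a_7$ when $i\ge5$. These six charts agree along the edges of $H_2-a_0$.

Let $w$ have type $1256$. Then $\varphi_1,\varphi_2$ colour $(w,a_1,a_2)$ with $(0,1,2)$, while $\varphi_5,\varphi_6$ colour $(w,a_5,a_6)$ with $(1,2,0)$. Call $w$ \emph{odd} if $G_w$ has an odd walk from $a_1$ to $a_6$, and \emph{even} otherwise.
\begin{itemize}
\item If $w$ is odd, some chart at $w$ colours $(w,a_1,a_2,a_5,a_6)$ with $(0,1,2,1,2)$. It agrees with $\varphi_1,\varphi_2,\varphi_5,\varphi_6$ for $\Lambda_3$.
\item If $w$ is even, some chart at $w$ colours them with $(0,1,2,2,1)$. It agrees with the same four charts for $\Lambda_2$.
\end{itemize}
Let $\varphi_0$ be the chart so obtained for $w=a_0$, and call the copy of $H_2$ odd or even according as $a_0$ is.

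\begin{claim}\label{cl:even}
If every copy of $H_2$ is even, then $G$ has a transversal.
\end{claim}

\begin{proof}
Take $\Lambda=\Lambda_2$. Count from the list $X$ that contains $a_0$ and $a_2$ twice and the other $a_i$ once. By \eqref{eq:types}, $d_X\le5$. Let $K$ be the set where $d_X=5$. Then $63<65-\ms{V\setminus K}$, so $\ms{V\setminus K}<2$.

A vertex of $K$ has a type from \eqref{eq:types}, or has type $023$, $025$ or $026$. Only $1256$ is disconnected. A vertex of that type can replace $a_0$, so it is even. Hence every vertex of $K$ has a good chart. Any two types in $K$ meet because $5+5>9$. Now apply Lemmas~\ref{lem:good} and~\ref{lem:extend}.
\end{proof}

Consider now an odd copy. The vertices $a_1,a_2,a_5,a_6$ lie in one component of $G_{a_0}$, with $a_1,a_5$ on one side and $a_2,a_6$ on the other. So no type contains $025$ or $016$. Let $X$ be the list in which $a_0,\dots,a_6$ have multiplicities
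\[
3,\ 1,\ 2,\ 1,\ 1,\ 2,\ 1.
\]
By \eqref{eq:types}, $d_X\le6$. Call a vertex \emph{full} for this copy if $d_X=6$. Since $77=6\cdot13-1$, \emph{the vertices that are not full have mass less than $1$}.

Let $A_i$ be the set of vertices whose type is the neighbourhood of $a_i$ in $H_2$. The types of $A_0,\dots,A_6$ are
\[
1256,\quad 023,\quad 0134,\quad 1245,\quad 2356,\quad 0346,\quad 045.
\]
The full vertices are those in $A_0\cup\dots\cup A_6$ together with those of type $015$ or $026$, which we call \emph{bridges}.

\begin{claim}\label{cl:bridge}
If some odd copy of $H_2$ has a bridge, then $G$ has a cyclic orientation.
\end{claim}

\begin{proof}
By symmetry, let $k$ have type $015$. Then $(a_5,a_4,a_3,a_2,a_1,a_0,k)$ is a second copy of $H_2$. It is odd because of the walk $a_4a_6a_0k$ in $G_{a_5}$. Let $K$ be the set of vertices that are full for both copies, so $\ms{V\setminus K}<2$.

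Take $\Lambda=\Lambda_3$ and the charts $\varphi_i$ of the first copy. Every vertex of $K\setminus A_0$ has connected type. A vertex $w\in A_0$ receives weight $3+1+1$ from $a_5,a_2,a_1$ in the second list, so if $w\in K$, then $w$ is adjacent to $k$. The walk $a_1ka_5a_6$ then shows that $w$ is odd. Hence every vertex of $K$ has a good chart. Any two types in $K$ meet because $6+6>11$. Apply Lemmas~\ref{lem:good} and~\ref{lem:extend}.
\end{proof}

\begin{claim}\label{cl:exists}
If $G$ has an odd copy of $H_2$, then it has an odd copy with a bridge.
\end{claim}

\begin{proof}
Suppose no odd copy has a bridge, and take any odd copy. The full neighbours of $a_0$ are the \emph{left} vertices $A_1\cup A_2$ and the \emph{right} vertices $A_5\cup A_6$. For $i\in\{1,2,5,6\}$, the set $A_i$ lies in the same component and side of $G_{a_0}$ as $a_i$. So we may replace one of $a_1,a_2$ and one of $a_5,a_6$ by members of the corresponding sets and still have an odd copy. This has the following consequence for every odd copy.
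\begin{quote}
$(\dagger)$ No vertex of $\Gamma(a_0)$ has both a left and a right neighbour.
\end{quote}
Indeed, the two neighbours would lie on the same side, so in $A_1$ and $A_5$ or in $A_2$ and $A_6$. Using them as replacements would produce a bridge.

By \eqref{eq:mass}, every vertex of $\Gamma(a_0)$ has a left or a right neighbour. A walk from $a_2$ to $a_5$ in $G_{a_0}$ therefore has an edge $zz'$ such that $z$ has a left neighbour and $z'$ has a right neighbour. These two neighbours lie on opposite sides. After using them as replacements, we may assume that $z,z'$ are adjacent to $a_2,a_5$ respectively, or to $a_1,a_6$ respectively. From now on all notation refers to this copy.

Let $C=\Gamma(z,z')$. This set is independent and contains $a_0$, so its full vertices lie in $A_0\cup A_3\cup A_4$.

\medskip\noindent\emph{Case 1: $z$ is adjacent to $a_2$ and $z'$ to $a_5$.} Put
\[
\Phi=\Gamma(a_2,a_5)\cap\bigl(\Gamma(a_3)\cup\Gamma(a_4)\bigr),\qquad Y=\Gamma(a_0,a_2)\cup\Gamma(a_0,a_5).
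\]
As no type contains $025$, the sets $\Phi$, $\Gamma(a_0,a_2)$ and $\Gamma(a_0,a_5)$ are disjoint. Lemma~\ref{lem:counts}(a) gives $\ms\Phi>2$, and \eqref{eq:mass} gives $\ms Y>2$.

We have $\Phi\subset R(z,z')$. By symmetry it suffices to check this for $g\in\Phi$ adjacent to $a_4$. If $g$ were adjacent to $z'$, then $z'a_0a_6a_4g$ would be a 5-circuit in $G_{a_5}$. If $g$ were adjacent to $z$, then $(a_0,z,a_2,g,a_4,a_5,a_6)$ would be an odd copy with bridge $z'$. Since $A_3\cup A_4\subset\Phi$, all full vertices of $C$ lie in $A_0$.

The full vertices of $Y$ form $A_1\cup A_6$. A vertex of $A_1$ is not adjacent to $z$, as both lie in $\Gamma(a_0,a_2)$, and it is not adjacent to $z'$, by $(\dagger)$. The same holds symmetrically for $A_6$. So $A_1\cup A_6\subset R(z,z')$.

The sets $C$ and $Y$ are disjoint, so together they contain less than mass $1$ of non-full vertices. Now \eqref{eq:mass} yields
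\[
\ms{A_0}>1+\ms\Phi+\ms Y-1>4.
\]
As $A_0\subset R(a_3,a_4)$, it follows that $\ms{\Gamma(a_3,a_4)}>5$. But $A_0$, $\Gamma(a_3,a_4)$, $\Phi$ and $Y$ are pairwise disjoint, and their total mass exceeds $4+5+2+2=13$. This is impossible.

\medskip\noindent\emph{Case 2: $z$ is adjacent to $a_1$ and $z'$ to $a_6$.} Let $U=A_2\cup A_5$. As in Case 1, $K_4$-freeness and $(\dagger)$ give $U\subset R(z,z')$. By \eqref{eq:mass}, the full vertices of $C$ have mass greater than $\ms U$. Also $U$ is the set of full vertices in $\Gamma(a_3,a_4)$, and $A_0\subset R(a_3,a_4)$, so \eqref{eq:mass} gives $\ms U>\ms{A_0}$. Hence $C$ meets $A_3\cup A_4$. By symmetry we may take $g\in C\cap A_3$.

Then $(g,z,z',a_0,a_6,a_5,a_4)$ is a copy of $H_2$, and it is odd because of the walk $za_1a_2a_4$ in $G_g$. A vertex of $A_2$ is adjacent to none of $z,z',a_5,a_6$, so it is not full for this new copy. Thus $\ms{A_2}<1$.

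On the other hand, no type contains $035$ or $135$, so $\Gamma(a_3,a_5)\subset R(a_0,a_1)$. Two applications of \eqref{eq:mass} give $\ms{\Gamma(a_0,a_1)}>2$. The vertices of $\Gamma(a_0,a_1)$ that are full for the old copy form $A_2$, so $\ms{A_2}>1$. This is a contradiction.
\end{proof}

Claims~\ref{cl:even}, \ref{cl:bridge} and~\ref{cl:exists} complete the proof of Theorem~\ref{thm:dich}.

\section{Colouring results}\label{sec:colour}

\subsection{Proof of Theorem~\ref{thm:cyclic}}

We need some standard facts about circular colourings; see Zhu's survey~\cite{Zhu}. The number $\chi_c(G)$ is rational, and $G$ has a homomorphism to $K_{p/q}$ exactly when $\chi_c(G)\le p/q$. Given such a homomorphism $c$, a \emph{tight cycle} is a cycle along which $c$ increases by $q$ modulo $p$ at every step.

\begin{lemma}[Guichard~\cite{Gui}; see also~\cite{Zhu}]\label{lem:tight}
If $p>2q$ and a homomorphism from $G$ to $K_{p/q}$ has no tight cycle, then $\chi_c(G)<p/q$.
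\end{lemma}

Let $\delta(G)>n/2$ and fix a cyclic orientation of $G$. If $x\to y$, then every common neighbour $w$ of $x$ and $y$ satisfies $y\to w\to x$. We use this constantly, together with three consequences.
\begin{itemize}
\item The out-neighbourhood $\Gamma^+(v)$ and the in-neighbourhood $\Gamma^-(v)$ are independent.
\item No vertex is adjacent to all three vertices of a directed path $x\to y\to z$.
\item There is no directed 4-cycle, since every vertex would have at most two neighbours on it.
\end{itemize}

Let $V_0=I$ be a largest independent set. Split the other vertices into three classes: those in $V_1$ have only in-neighbours in $I$, those in $V_3$ have only out-neighbours in $I$, and those in $V_2$ have both. We will show that this is a proper colouring with no tight cycle. Reversing the orientation swaps $V_1$ and $V_3$.

For a list $X=(u,v,x,y)$ with $u,v\in I$, let $T$ be the set where $d_X\ge3$ and $T'$ the set where $d_X=4$. Then $T\cap I=\varnothing$, and $d_X\le1$ on $I\setminus\Gamma(x,y)$. Counting from $X$ gives
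\begin{equation}\label{eq:T}
|T|+|T'|>|I\setminus\Gamma(x,y)|.
\end{equation}

\begin{claim}\label{cl:A}
Let $u,v\in I$ with $u\to x\to y$ and $v\to y$, and suppose $\Gamma(x,y)\cap I=\varnothing$. Then some $w$ satisfies $x\to w$ and $v\to w\to u$.
\end{claim}

\begin{proof}
Take $X=(u,v,x,y)$. No vertex is adjacent to all of $u,x,y$, so $T'=\varnothing$ and $|T|>|I|$. Thus $T$ contains an edge. It is covered by the independent sets $\Gamma(u,v,x)$ and $\Gamma(v,y)$, so this edge joins some $w\in\Gamma(u,v,x)$ to some $w'\in\Gamma(v,y)$. Now $x\to w\to u$ and $w'\to v$, and the triangle $ww'v$ gives $v\to w$.
\end{proof}

\begin{claim}\label{cl:B}
If $x\in V_1\cup V_2$ and $x\to y$, then $y\notin V_1$.
\end{claim}

\begin{proof}
Suppose $y\in V_1$, and take $u\in I$ with $u\to x$. A common neighbour of $x$ and $y$ is an out-neighbour of $y$, so none lies in $I$.

Let $v$ be any neighbour of $y$ in $I$, and take $w$ from Claim~\ref{cl:A}. A vertex $z\in\Gamma(u,v,y)$ would satisfy $y\to z\to v$. If $z\to u$, then $uxyz$ is a directed 4-cycle. If $u\to z$, then $uzvw$ is one. So $\Gamma(u,v,y)=\varnothing$ for every such $v$. In other words, there are no edges between $\Gamma(u,y)$ and $I\cap\Gamma(y)$.

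By \eqref{eq:pair}, $|\Gamma(u,y)|>|I\setminus\Gamma(y)|$. As $I$ is largest, $\Gamma(u,y)$ is not independent, so it contains an out-neighbour $z$ of $y$. Note that $\Gamma(y,z)\cap I=\varnothing$. Take $X=(u,v,y,z)$ with $v\in I\cap\Gamma(y)$. No vertex is adjacent to all of $u,v,y$, or to all of the directed path $v\to y\to z$. Hence $T'=\varnothing$ and $T\subset\Gamma(u,z)$. So $T$ is independent, whereas \eqref{eq:T} gives $|T|>|I|$.
\end{proof}

By Claim~\ref{cl:B} and its reversal, $V_1$ and $V_3$ are independent, and every edge between $V_i$ and $V_{i+1}$ (indices modulo $4$) is directed towards $V_{i+1}$. To handle $V_2$ we need one more fact.

\begin{claim}\label{cl:C}
Let $u,v\in I$ and $v\to x\to y\to v$.
\begin{enumerate}
\item[(a)] If $u\to y$, then there is no $r$ with $u\to r\to x$.
\item[(b)] If $x\to u$, then there is no $r$ with $y\to r\to u$.
\end{enumerate}
\end{claim}

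\begin{proof}
Part (b) is the reversal of (a). For (a), suppose that $r$ exists. We first show that $\Gamma(u,v,r)$ is empty. A vertex $z$ in this set has $r\to z\to u$. It also has $z\to v$, since otherwise $vzuy$ is a directed 4-cycle. So we have directed triangles $urz$ and $vxy$, joined by the edges $u\to y$, $r\to x$ and $z\to v$.

Counting from these six vertices gives a vertex $t$ adjacent to four of them, and so to two in each triangle. Thus $t$ is adjacent to both ends of a joining edge. By the rotational symmetry of the configuration, say these are $r$ and $x$. The paths $u\to r\to x$ and $r\to x\to y$ rule out $u$ and $y$, so $t$ is adjacent to $z$ and $v$. This is impossible, since $r\to z\to v$.

Now take $X=(u,v,x,r)$. Both $\Gamma(u,v,r)$ and $\Gamma(u,r,x)$ are empty, so $T'=\varnothing$ and $T\subset\Gamma(v,x)\subset\Gamma^+(x)$. Also $\Gamma(x,r)\subset\Gamma^+(x)$. By \eqref{eq:T}, the independent set $\Gamma^+(x)$ has size at least $|T|+|I\cap\Gamma(x,r)|>|I|$, a contradiction.
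\end{proof}

\begin{claim}\label{cl:D}
$V_2$ is independent.
\end{claim}

\begin{proof}
Suppose $x\to y$ inside $V_2$. If $x$ and $y$ have no common neighbour in $I$, then Claim~\ref{cl:A} gives an out-neighbour $w\in V_2$ of $x$ that does share a neighbour in $I$ with $x$, and we replace $y$ by $w$. So we may take $v\in I$ with $v\to x\to y\to v$. Choose $u,u'\in I$ with $x\to u$ and $u'\to y$, and let $X=(u,u',x,y)$.

For $t\in T$, each edge between $t$ and $X$ is directed as in
\[
t\to x,\qquad y\to t,\qquad u\to t,\qquad t\to u'.
\]
This is immediate if $t$ is adjacent to both $x$ and $y$. Otherwise it follows from Claim~\ref{cl:C}(a) when $t\in\Gamma(x,u,u')$, and from Claim~\ref{cl:C}(b) when $t\in\Gamma(y,u,u')$. Vertices of $\Gamma(x,y)$ obey the first two rules as well. So any two vertices of $T\cup(I\cap\Gamma(x,y))$ have a common in-neighbour or a common out-neighbour, and this set is independent. Hence $|T|\le|I\setminus\Gamma(x,y)|$, and \eqref{eq:T} provides $z\in T'$.

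Keeping $u,u',v$ fixed, call a directed triangle $x\to y\to z\to x$ \emph{framed} if $v\in\Gamma(x,y)$, $u'\in\Gamma(y,z)$ and $u\in\Gamma(z,x)$. We have just found one. In a framed triangle,
\[
v\to x\to u,\qquad u\to z\to u',\qquad u'\to y\to v.
\]
By \eqref{eq:pair}, $|\Gamma(u,v)|>|I|$, so $\Gamma(u,v)$ contains an edge $a\to b$. (This is Illingworth's observation on dense pairs~\cite{Ill1}.)

We claim that every vertex of a framed triangle lies in $R(a,b)$. The vertex $a$ is an out-neighbour of $u$ and $v$, so it is not adjacent to $z$ or $x$. The vertex $b$ is an in-neighbour of both, so it is not adjacent to $x$ or $y$. An edge $ay$ would give $u\to a\to y$, and an edge $bz$ would give $z\to b\to v$. These contradict the two parts of Claim~\ref{cl:C} for the triangle $u'\to y\to z\to u'$.

Finally, count from $(x,y,z,u,u',v)$. A vertex $t$ with at least four neighbours in this list has one in $\{x,y,z\}$, so it is not adjacent to all of $u,u',v$. It therefore has exactly two neighbours in each triple. If it is adjacent to $x$ and $y$, then it is not adjacent to $v$, so it is adjacent to $u,u'$ and $xyt$ is framed. The other two cases are the same. Thus $t\in R(a,b)$. Vertices of $I$ have at most two neighbours in the list, so
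\[
3n<3n+|R(a,b)|-|I|.
\]
By \eqref{eq:pair}, the independent set $\Gamma(a,b)$ is then larger than $I$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
The classes $V_0,\dots,V_3$ give a homomorphism to $K_{4/1}$, and any tight cycle is a directed cycle, of length $4k$ say. A vertex $w\in V_j$ has no neighbour in $V_j$. The rest of the cycle consists of $k$ directed paths on three vertices, and $w$ has at most two neighbours on each. So every vertex is adjacent to at most half of the cycle, contrary to $\delta(G)>n/2$. By Lemma~\ref{lem:tight}, $\chi_c(G)<4$.

Write $\chi_c(G)=p/q$ in lowest terms. As $G$ has a triangle, $p\ge3q$. By Lemma~\ref{lem:tight} again, a homomorphism to $K_{p/q}$ has a tight cycle, and this cycle uses all $p$ colours equally often. Each vertex has neighbours of at most $p-2q+1$ colours, so counting from the cycle gives
\[
\frac12<\frac{\delta(G)}n\le\frac{p-2q+1}p.
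\]
Thus $4q-2<p<4q$. So $p=4q-1$, and the theorem holds with $\ell=q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trans}}

Let $H=G-I$, which is triangle-free. We will show that the vertices missing nearly half of $I$ or more form an independent set that meets every odd cycle of $H$.

Put $\alpha=\ms I$ and $\tau=6-\alpha$, so $\ms H=7+\tau$. The set $I$ is non-empty, and each $u\in I$ is non-adjacent to a subset of $H$ of mass less than $\tau$. In particular $\tau>0$. For $x\in H$, let $p(x)=\ms{I\setminus\Gamma(x)}$ and $d(x)=\ms{\Gamma(x)\cap H}$. Then
\begin{equation}\label{eq:deg}
d(x)>\tau+1+p(x).
\end{equation}
Counting the non-edges between $I$ and $H$ gives the following: if $Y_1,Y_2,\dots$ are disjoint subsets of $H$ and $p\ge c_j$ on $Y_j$, then
\begin{equation}\label{eq:markov}
\sum_j c_j\ms{Y_j}<\alpha\tau.
\end{equation}

Let
\[
\theta=\frac{\alpha-1}2=\frac{5-\tau}2,\qquad J=\{x\in H: p(x)\ge\theta\}.
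\]
By \eqref{eq:deg}, each vertex of $J$ is adjacent to more than half of $H$. As $H$ is triangle-free, $J$ is independent, and hence $\ms J<\ms H/2$. It remains to prove that $H-J$ is bipartite.

Suppose it is not. Among its shortest odd cycles, choose $Q=x_0\dots x_{m-1}$ to minimise $\sum_i p_i$, where $p_i=p(x_i)<\theta$. Indices are taken modulo $m$. Every $u\in I$ misses a vertex of $Q$, since $G_u$ is bipartite. So $e=\sum_ip_i-\alpha$ is non-negative, and the vertices of $I$ that miss two or more vertices of $Q$ have mass at most $e$. Call an index $i$ \emph{marked} if some $u\in I$ is adjacent to every vertex of $Q$ except $x_i$. Then
\begin{equation}\label{eq:marked}
\sum_{i\text{ marked}}p_i\ge\alpha-e.
\end{equation}
Let $E_i$ be the set of vertices of $H$ that have two neighbours at odd distance along the path $Q-x_i$. A vertex $u$ witnessing that $i$ is marked has no neighbour in $E_i$. So
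\begin{equation}\label{eq:E}
\ms{E_i}<\tau\qquad\text{for every marked } i.
\end{equation}

We first bound $m$ by the usual count from a shortest odd cycle, as in~\cite{AES}. A vertex of $H-J$ has at most two neighbours on $Q$, and a vertex of $J$ has at most $(m-1)/2$. Let $h$ be the mass of the vertices of $H$ with at most one neighbour on $Q$. Summing \eqref{eq:deg} over $Q$ gives
\[
m(\tau+1)+\alpha+e<2\ms H-h+(m-5)\ms J/2,
\]
that is,
\[
h+e<3-2\tau-(m-5)\bigl(\tau+1-\ms J/2\bigr).
\]
If $\tau\ge3/2$, then $\ms J<(7+\tau)/2\le2\tau+2$ and the right side is not positive. So $\tau<3/2$. Now \eqref{eq:markov} gives $\ms J<\alpha\tau/\theta\le3\tau$, and therefore
\begin{equation}\label{eq:he}
h+e<3-2\tau-(m-5)(1-\tau/2).
\end{equation}
Hence $m$ is $5$ or $7$.

\begin{claim}
$m=5$.
\end{claim}

\begin{proof}
Suppose $m=7$, so that $h+e<1-\tau$. Suppose first that $j-1$ and $j+1$ are both marked. If a neighbour of $x_j$ in $H$ has a second neighbour on $Q$, then one of the two arcs between these neighbours is odd, so the vertex lies in $E_{j-1}\cup E_{j+1}$. By \eqref{eq:E}, $d(x_j)<2\tau+h<\tau+1$, contrary to \eqref{eq:deg}.

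So no two marked indices differ by $2$. The sum in \eqref{eq:marked} exceeds $5$, while each $p_i$ is less than $5/2$, so at least three indices are marked. Up to rotation, the marked indices must then be exactly $0,3,4$. In $H$, the vertices $x_3,x_4$ have no common neighbour, the common neighbours of $x_0,x_3$ lie in $E_4$, and those of $x_0,x_4$ lie in $E_3$. Therefore
\[
3(\tau+1)+5<d(x_0)+d(x_3)+d(x_4)<\ms H+2\tau=7+3\tau,
\]
which is false.
\end{proof}

Let $D_i=\Gamma(x_{i-1},x_{i+1})\cap H$. These five sets are disjoint, and by \eqref{eq:he} their total mass is $\ms H-h>4+3\tau$. Every $y\in D_i$ has $p(y)\ge p_i$. For $y\in J$ this holds because $p_i<\theta$, and for $y\notin J$ it follows from the choice of $Q$.

Call $i$ \emph{heavy} if $\ms{D_i}>\tau$, and \emph{light} otherwise. Since $D_i\subset E_i$, marked indices are light. Some index is marked, because $e<3<\alpha$. Some index is heavy, because $4+3\tau>5\tau$.

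Let $N_i$ be the set of vertices of $H$ adjacent to none of $x_{i-1},x_i,x_{i+1}$. The neighbourhoods in $H$ of these three vertices overlap only in $D_i$. So \eqref{eq:deg} gives
\begin{equation}\label{eq:three}
p_{i-1}+p_i+p_{i+1}+\ms{N_i}<4-2\tau+\ms{D_i}.
\end{equation}
Writing $U_i=I\cap\Gamma(x_{i-1},x_i,x_{i+1})$, we deduce that
\begin{equation}\label{eq:U}
\ms{U_i}>2+\ms{N_i}\qquad\text{for every light } i.
\end{equation}

\begin{claim}\label{cl:opp}
If $i+2$ and $i+3$ are heavy, then so is $i$.
\end{claim}

\begin{proof}
Suppose $i$ is light. Each vertex of $U_i$ misses $x_{i+2}$ or $x_{i+3}$, and so misses both, as neither index is marked. By \eqref{eq:U}, $p_{i+2},p_{i+3}>2$. Then \eqref{eq:three} gives $\ms{D_{i+2}},\ms{D_{i+3}}>2\tau$, and \eqref{eq:markov} gives $8\tau<\alpha\tau$. But $\alpha<6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
By Claim~\ref{cl:opp}, three consecutive heavy indices would make all five heavy, which is not the case. If two consecutive indices are heavy, then the index opposite them is heavy and the remaining two are light. If not, any heavy index has two light neighbours. In both cases we may relabel so that $0$ is heavy and $1,4$ are light.

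Let $Z=(\Gamma(x_0)\cap H)\setminus(D_1\cup D_4)$. Then $Z\subset N_2\cap N_3$, and
\begin{equation}\label{eq:Z}
\ms Z>\tau+1-\ms{D_1}-\ms{D_4}\ge1-\tau.
\end{equation}
Suppose $3$ is light. Since $0$ is not marked, every vertex of $U_3$ misses $x_1$. By \eqref{eq:U} and \eqref{eq:Z},
\[
p_1>\max\{2,\,3-\tau\}\ge\frac{5-\tau}2=\theta,
\]
a contradiction. So $3$ is heavy, and by symmetry so is $2$.

Let $u\in I$ be adjacent to $x_1$ and $x_4$. As $0$ and $2$ are heavy, $u$ has neighbours $y_0\in D_0$ and $y_2\in D_2$. So $u$ misses $x_3$, for otherwise $y_0x_1y_2x_3x_4$ is a 5-circuit in $G_u$. By symmetry it also misses $x_2$. Putting $\xi=\ms{I\cap\Gamma(x_1,x_4)}$, we obtain
\[
p_2,\,p_3\ge\xi\ge\alpha-p_1-p_4>\alpha-2\theta=1.
\]
It also follows that every vertex of $U_1$ misses $x_4$ and every vertex of $U_4$ misses $x_1$. By \eqref{eq:U}, $p_1,p_4>2$.

Add \eqref{eq:three} for $i=2$ and $i=3$, and use $p_1+p_4+2p_2+2p_3\ge\alpha+3\xi$ together with \eqref{eq:Z}. This gives
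\[
\ms{D_2}+\ms{D_3}+2\ms{D_1}+2\ms{D_4}>5\tau+3\xi>5\tau+3.
\]
But $p>1$ on $D_2\cup D_3$ and $p>2$ on $D_1\cup D_4$. So by \eqref{eq:markov} the left side is less than $\alpha\tau<6\tau$. This forces $\tau>3$, whereas $\tau<3/2$.

Hence $H-J$ is bipartite. As $J$ is independent, $H$ is 3-colourable.
\end{proof}

\end{document}
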